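\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Gram}{Gram}

\begin{document}

\title{\bf Orthogonal signed graphs of degree 6}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A connected signed graph is called orthogonal when the rows of its signed adjacency matrix are pairwise orthogonal. Levit, Mohar and Tayfeh-Rezaie classified those of degree 5 and left degree 6 open. We classify the orthogonal signed graphs of degree 6, and with them the weighing matrices of weight 6 of every order. Those in which two vertices have the same neighborhood are glued together from an explicit list of blocks. The others form six one-parameter families, apart from finitely many exceptions on at most 64 vertices. It follows that the number of examples on at most $N$ vertices is $\exp(\frac18N\log N+O(N))$, whereas in degree 5 it is linear in $N$.
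\end{abstract}

\section{Introduction}

A {\sl signed graph} is a finite simple graph with a sign $\pm1$ on each edge, and its {\sl signed adjacency matrix} $A$ records these signs. It is {\sl orthogonal of degree $k$} if it is connected and $A^2=kI$. Two signed graphs are {\sl switching equivalent} if their matrices are conjugate under a signed permutation matrix. We do not distinguish between equivalent signed graphs.

The orthogonal signed graphs of degree at most 4 were determined by McKee and Smyth \cite{MS}. Degree 5 was studied by Stani\'c \cite{St} and settled by Levit, Mohar and Tayfeh-Rezaie \cite{LMT}. The latter authors also constructed several infinite families of degree 6 and proposed the classification in that degree as the next problem. We solve it here.

\begin{theorem}\label{thm:main}
A connected signed graph is orthogonal of degree $6$ if and only if it is one of the following.
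\begin{enumerate}
\item A join of blocks, each block being a capped tube or one of five sporadic blocks.
\item A closed tube of length $L\geqslant3$. There are five of these for each $L$.
\item $T_L^+\square K_2$, $L\geqslant 3$.
\item A member of a finite list of sporadic signed graphs on at most $64$ vertices.
\end{enumerate}
\end{theorem}

Joins are defined in Section \ref{sec:ports} and the families in Definitions \ref{def:closed}--\ref{def:exc}. Theorem \ref{thm:tech} is the precise statement. Our lists contain repetitions, which we do not remove. Also, the sporadic non-bipartite examples on 12, 16 or 20 vertices are specified as the quotients of explicit bipartite graphs by involutions. We do not list these finitely many quotients one by one.

In Section \ref{sec:more} we count the examples and deduce that their number grows faster than exponentially in every degree $k\geqslant6$.

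\subsection{Background and motivation}

A {\sl weighing matrix} of weight $k$ is a square $(0,\pm1)$-matrix $W$ with $WW^T=kI$. Its {\sl bipartite graph} has signed adjacency matrix $\left[\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right]$, and the components of this graph are orthogonal of degree $k$. So the bipartite case of Theorem \ref{thm:main} describes all weighing matrices of weight 6.

Weighing matrices of weight at most 5 were classified by Chan, Rodger and Seberry \cite{CRS}, with a correction by Harada and Munemasa \cite{HM}. For weight 6, to our knowledge, the only previous classifications are for small orders \cite{CRS,HM,Data} and for the finitely many matrices in which any two rows meet in 0 or 2 places \cite{GS}.

Several of our tools come from earlier work. Joining is a form of the split and join operation of \cite{LMT}, carried out on one pair of vertices at a time. For the smallest block it is a case of Craigen's weaving \cite{Cr}. Following a chain of vertex pairs with four common neighbors is a main step in \cite{LMT}. The change of basis in Lemma \ref{lem:switch} is an analogue of Orrick's switching of closed quadruples \cite{Or}, and Lemma \ref{lem:small} starts from the ternary codes used in \cite{HM}.

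\subsection{Preliminaries}

We regard the vertices as an orthonormal basis of the space on which $A$ acts. A {\sl signed vertex} is a vertex or its negative. The {\sl norm} of a vector $x$ is $\ip xx$. Two distinct vertices are {\sl twins} if they have the same neighborhood.

As in \cite{LMT}, $\Gamma\square K_2$ has matrix $\left[\begin{smallmatrix}A&I\\I&-A\end{smallmatrix}\right]$. For $L\geqslant3$, the orthogonal signed graph $T_L^+$ of degree 5 has vertices $u^\ell,v^\ell$ for $\ell\in\Z_L$. With $m^\ell=u^\ell+v^\ell$ and $n^\ell=u^\ell-v^\ell$, it is given by
\[An^\ell=2m^{\ell+1}-n^\ell,\qquad Am^{\ell+1}=2n^\ell+m^{\ell+1}.\]

We use two published classifications. The first is computer-assisted.

\begin{theorem}[Greaves and Stani\'c {\cite[Sections 3 and 4]{GS}}]\label{thm:GS}
There are exactly seven orthogonal signed graphs of degree $6$ in which any two distinct vertices have $0$ or $2$ common neighbors. They are denoted R6.1--R6.7 and have $40,40,48,48,56,64$ and $32$ vertices.
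\end{theorem}

\begin{theorem}[Kneser \cite{Kn}; see {\cite[Chapter 16]{CS}}]\label{thm:Kn}
An odd unimodular lattice of dimension $4$, $8$, $12$ or $16$ with no vector of norm $1$ is $D_{12}^+$ or $(D_8\oplus D_8)^+$.
\end{theorem}

Here $D_{12}^+$ is generated by $D_{12}$ and $(\frac12^{12})$, and $(D_8\oplus D_8)^+$ by $D_8\oplus D_8$, $(1,0^7;\frac12^8)$ and $(\frac12^8;1,0^7)$.

\subsection{Ports, splitting and joining}\label{sec:ports}

\begin{definition}
A {\sl ported graph} is a signed graph, possibly disconnected, with a distinguished independent set of vertices called {\sl ports}, such that $A^2=6I$. Here $A$ is the signed adjacency matrix with every entry in the row or column of a port multiplied by $\sqrt2$. The other vertices are {\sl ordinary}. A ported graph is {\sl reduced} if no two ordinary vertices are twins.
\end{definition}

Every port has three neighbors. A connected ported graph without ports is the same thing as an orthogonal signed graph of degree 6.

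To {\sl join} two ports $p,p'$ with no common neighbor, replace them in the basis by $(p\pm p')/\sqrt2$ and declare the new vertices ordinary. The result is a ported graph in which the new vertices are twins. The inverse operation is {\sl splitting}. A {\sl join} of a collection of ported graphs is obtained from their disjoint union by partitioning all the ports into pairs with no common neighbor and joining each pair.

Call a vector {\sl plain} if its entries lie in $\{0,\pm1\}$ at ordinary vertices and in $\{0,\pm\sqrt2\}$ at ports. For an ordinary vertex $x$, the vector $Ax$ is plain of norm 6. For two different ordinary signed vertices $x,y$ we can therefore write
\begin{equation}\label{eq:pair}
Ax=s+t+\theta,\qquad Ay=s-t+\theta',
\end{equation}
where $s,t,\theta,\theta'$ are plain with disjoint supports. Since $\ip{Ax}{Ay}=0$, the norms of $s$ and $t$ are equal. They equal 3 exactly when $x$ and $y$ are twins.

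\begin{lemma}\label{lem:split}
An orthogonal signed graph of degree $6$ with twins is a join of connected reduced ported graphs, each of which has a port.
\end{lemma}

\begin{proof}
Let $x,y$ be ordinary twins in a ported graph, and suppose they are adjacent to a port $p$. After choosing signs, $s=\sqrt2p+z$ in \eqref{eq:pair} for an ordinary signed vertex $z$. Now $As=3(x+y)$ and $A(\sqrt2p)=2(x+y+w)$ for a third signed vertex $w$. So $Az=x+y-2w$, which is not plain.

Thus ordinary twins have only ordinary neighbors, and replacing them by two ports $(x\pm y)/\sqrt2$ gives a ported graph. Repeat this until no ordinary twins remain. A component without ports would be a component of the original graph.
\end{proof}

The {\sl bipartite double} of a ported graph has matrix $\left[\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right]$. The double of a connected reduced non-bipartite graph is connected and reduced. A {\sl fold} of a connected bipartite ported graph is a signed permutation $\iota$ with $\iota^2=I$ and $\iota A=A\iota$ that preserves the set of ports, exchanges the two sides, and maps no vertex to a neighbor. Restricting $A$ to the fixed space of $\iota$ gives the {\sl quotient}, a connected non-bipartite ported graph. Every connected non-bipartite ported graph is the quotient of its double by a fold.

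\subsection{Dyads}

A {\sl dyad} is a plain vector of norm 2. It is either a {\sl port dyad} $\pm\sqrt2p$ or an {\sl ordinary dyad} $d=x+y$, where $x,y$ are ordinary signed vertices. In the second case we put $\bar d=x-y$, which is defined up to sign. Two orthogonal dyads either have disjoint supports or are of the form $d,\pm\bar d$. In a bipartite graph we only consider dyads contained in one side.

\begin{lemma}\label{lem:dyad}
The following hold in a reduced ported graph.
\begin{enumerate}
\item[(a)] Let $d=x+y$ be an ordinary dyad and $n$ a dyad with $\ip{Ad}n=4$. Then \eqref{eq:pair} holds with $s=n$, and $t,\theta,\theta'$ are dyads. In particular $Ad=2n+\theta+\theta'$ and $A\bar d=2t+\theta-\theta'$.
\item[(b)] A dyad $d$ is a port dyad if and only if $Ad$ is twice a sum of three distinct ordinary signed vertices.
\item[(c)] Let $a,b$ be dyads with $\ip ab=-1$, and let $\pi$ be plain of norm $4$ with $A\pi=2(a-b)$. Write $a=c_1-c_2$ and $b=c_2-c_3$. Then there is a port dyad $z$ with $Az=2(c_1+c_2+c_3)$ and $Ac_2=z-\pi$.
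\item[(d)] The number of ports is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $Ax$ and $Ay$ agree with $n$ on its support, so $s$ has norm at least 2. Norm 3 would give twins.

(b) Port dyads have this property. An ordinary dyad with this property would have $s$ of norm 3.

(c) We have $\ip{Ac_2}\pi=\ip{c_2}{A\pi}=-4$, so $Ac_2=z-\pi$ for a dyad $z$. Since $A(c_1-2c_2+c_3)=3\pi$, we get $A(c_1+c_2+c_3)=3z$. Apply $A$ and use (b).

(d) Form a graph on the dyads, taken up to sign. Connect $d$ and $n$ when $\ip{Ad}n=\pm4$. This creates no loops, since $|\ip{Ad}d|\leqslant2$. A port dyad lies on three such edges. By (a), an ordinary dyad $d$ lies on at most one, and if it does then so does $\bar d$. In that case connect $d$ and $\bar d$ as well. The vertices of odd degree are now exactly the port dyads.
\end{proof}

\section{Orthogonal 6-regular signed graphs}

We first define the families. Let
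\[C=\begin{bmatrix}0&1&0&1\\1&0&1&0\\0&1&0&-1\\1&0&-1&0\end{bmatrix},\]
with rows and columns indexed by the {\sl positions} $j\in\Z_4$. This is the matrix of a 4-cycle whose signs have product $-1$, and $C^2=2I$. We let $4\times4$ matrices act on 4-tuples of vectors.

A {\sl section} is a pair $(n,m)$ of 4-tuples, consisting of eight pairwise orthogonal dyads, such that
\begin{equation}\label{eq:sec}
An=2m+Cn,\qquad Am=2n-Cm.
\end{equation}
When $A^2=6I$, each equation implies the other. Negating the dyads at odd positions turns $-C$ into $C$, so a section can be read in either direction.

A {\sl level} consists of eight ordinary vertices, arranged in {\sl pairs} $\{u_j,v_j\}$ for $j\in\Z_4$. It carries the tuples $m=u+v$ and $n=u-v$.

\begin{definition}\label{def:closed}
Let $L\geqslant3$ and let $\gamma$ be a signed permutation matrix commuting with $C$. The {\sl closed tube} $Z(L,\gamma)$ consists of $L$ levels, with tuples $m^\ell,n^\ell$ for $1\leqslant\ell\leqslant L$. Its matrix is defined by requiring $(n^\ell,m^{\ell+1})$ to be a section for each $\ell$, where $m^{L+1}=\gamma m^1$.
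\end{definition}

Each symmetry of the square of positions underlies exactly two such matrices $\pm\gamma$. Exchanging $u$ and $v$ in level $L$ negates $\gamma$, and relabelling positions conjugates it. So there is one closed tube of length $L$ for each of the five conjugacy classes of symmetries of the square. The families $F_{4n}$ and $U_{4n}$ of \cite{LMT} correspond to a quarter-turn and to a diagonal reflection.

\begin{definition}\label{def:capped}
A {\sl cap} is a set of vertices with a 4-tuple of dyads called its {\sl boundary}. There are two kinds.
\begin{itemize}
\item A {\sl small cap} has two ports $p,p'$ and two ordinary vertices $c,w$. Its boundary is $(\sqrt2p,\,c+w,\,\sqrt2p',\,c-w)$ or a cyclic shift of this tuple.
\item A {\sl large cap} has ordinary vertices $u_j,v_j$ for $j\in\Z_4$, ordinary vertices $c_i,c_i'$ for $i=1,2,3$, and two ports, with dyads $z,z'$. Its boundary is $u+v$. Put $g=u-v$ and $t=(c_1-c_2,\,c_1'-c_2',\,c_2-c_3,\,c_2'-c_3')$. On the orthogonal complement of the boundary, called the {\sl interior}, we define
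\begin{align*}
Ag_j&=2t_j+g_{j-1}+g_{j+1},& At_j&=2g_j-g_{j+2}-t_{j-1}-t_{j+1},\\
Az&=2(c_1+c_2+c_3),& A(c_1+c_2+c_3)&=3z,
\end{align*}
and likewise for $z'$ and the $c_i'$.
\end{itemize}
A {\sl capped tube} consists of $L\geqslant0$ levels and two caps, with boundaries $n^0$ and $m^{L+1}$, such that $(n^\ell,m^{\ell+1})$ is a section for $0\leqslant\ell\leqslant L$. When $L=0$ we require that $n^0_j$ and $m^1_j$ are never both port dyads.
\end{definition}

A capped tube is bipartite and has four ports. The smallest, denoted $K$, has two small caps and $L=0$. It has four ports on one side and four ordinary vertices on the other, and is built from the weighing matrix of order 4 and weight 3.

\begin{definition}\label{def:spor}
The five {\sl sporadic blocks} are bipartite and share a {\sl stem} of 26 vertices. The index $k\in\{1,2,3\}$ is read modulo 3. The first side of the stem consists of a port, with dyad $f$, and ordinary vertices $r_k,r_k',s_k,s_k'$. The second side consists of ordinary vertices $c_k$ and $d_0,\dots,d_3$ and the supports of three disjoint ordinary dyads $e_k$. Put
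\begin{gather*}
h_k=r_k+r_k',\qquad \tau=d_0+d_1+d_2+d_3,\qquad \tau_k=2(d_0+d_k)-\tau,\\
\sigma_k=s_k+s_k',\qquad \rho_k=\sigma_{k-1}+\bar\sigma_{k+1},\qquad \pi_k=\sigma_{k-1}-\bar\sigma_{k+1},
\end{gather*}
and define
\begin{equation}\label{eq:stem}
\begin{aligned}
Af&=2(c_1+c_2+c_3),& Ah_k&=2(c_{k-1}-c_{k+1})+\tau,\\
A\bar h_k&=2e_k+\tau_k,& A\rho_k&=2e_k-2\tau_k.
\end{aligned}
\end{equation}
Below, $z,z',b_k$ are new ordinary vertices and $q,t$ are new port dyads. The vectors $\omega_0,\dots,\omega_3$ are pairwise orthogonal and have entries $\pm1$ on a common set of four new ordinary vertices. We specify $A$ on the rest of the first side.
\begin{itemize}
\item[$B_{28}$:] $A\pi_k=2(\bar e_{k+1}-\bar e_{k-1})+2t$, \ $Az=\bar e_1+\bar e_2+\bar e_3$.
\item[$B_{32}$:] $A\pi_k=2\bar e_k+4b_k$, \ $Ay_k=2\bar e_k-2b_k$, where the $y_k$ are three new port dyads.
\item[$B_{32}'$:] $A\pi_1=2(\bar e_1-\bar e_3+b_1-b_3)$, \ $A\pi_2=2(\bar e_2-\bar e_3-b_1+b_3)$, \ $A\pi_3=2(b_1-2b_2+b_3)$,\\
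$Az=\bar e_1+\bar e_2+\bar e_3$, \ $Az'=\bar e_1-\bar e_2-b_1+b_3$, \ $Aq=2(b_1+b_2+b_3)$.
\item[$B_{36}$:] $A\pi_k=2\bar e_k+2\omega_k$, \ $Ay_k=2\bar e_k-\omega_k$, \ $A\bar y_3=2t+\omega_0$, \ $Az=\omega_0-t$,\\ where $y_1,y_3$ are disjoint new ordinary dyads and $y_2=\bar y_1$.
\item[$B_{40}$:] $A\pi_k=2\bar e_k+2\omega_k$, \ $Ay_k=2\bar e_k-\omega_k$, \ $A\bar y_k=2(b_k-b_{k+1})+\omega_0$, \ $Aq=2(b_1+b_2+b_3)$,\\ where $y_1,y_2,y_3$ are disjoint new ordinary dyads.
\end{itemize}
The subscript is the number of vertices. A {\sl block} is a capped tube or a sporadic block.
\end{definition}

\begin{definition}\label{def:exc}
The following finitely many bipartite signed graphs are called {\sl exceptional}.
\begin{enumerate}
\item[(i)] Let $X$ be a Hadamard matrix of order 12, or let $X=\left[\begin{smallmatrix}2I&H\\-H^T&2I\end{smallmatrix}\right]$ with $H$ a Hadamard matrix of order 8. Partition the rows of $X$ into pairs, in the second case keeping each pair within one half. Replace each pair $x,y$ by $(x\pm y)/2$ and take the bipartite graph of the resulting matrix. It has 24 or 32 vertices.
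\item[(ii)] Join the two ports of $B_{40}$, and change basis on the four vertices $c_3$, $b_2$, $\frac12(e_1+\bar e_1)$, $\frac12(e_2-\bar e_2)$ by $\frac12H$, where $H$ is a Hadamard matrix of order 4.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:tech}
Let $\Gamma$ be an orthogonal signed graph of degree $6$.
\begin{enumerate}
\item If $\Gamma$ has twins, then it is a join of blocks.
\item If $\Gamma$ has no twins, then it is one of the following:
\begin{enumerate}
\item[$(2.1)$] a closed tube $Z(L,\gamma)$,
\item[$(2.2)$] $T_L^+\square K_2$,
\item[$(2.3)$] an exceptional graph, or the quotient of one by a fold,
\item[$(2.4)$] one of the seven signed graphs of Theorem \ref{thm:GS}.
\end{enumerate}
\end{enumerate}
Conversely, every connected signed graph on this list is orthogonal of degree $6$.
\end{theorem}

The proof occupies the rest of this section. We begin with the converse.

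\begin{lemma}\label{lem:converse}
Blocks, closed tubes and exceptional graphs are ported graphs.
\end{lemma}

\begin{proof}
In a tube, the sections and the interiors of the large caps give an orthogonal decomposition of the space. On each summand the defining equations make $A$ symmetric with $A^2=6I$. The entries have the required form. In a level,
\begin{equation}\label{eq:level}
Au^\ell=n^{\ell-1}+m^{\ell+1}-Cv^\ell,\qquad Av^\ell=n^{\ell-1}-m^{\ell+1}-Cu^\ell.
\end{equation}
In a small cap with the displayed boundary $n$, we have $Ac=\sqrt2p+m_1+m_3$ and $Aw=\sqrt2p'+m_1-m_3$. In a large cap,
\[Ac_1=z+g_0-c_1'+c_3',\qquad Ac_2=z-g_0+g_2,\qquad Ac_3=z-g_2+c_1'-c_3',\]
and similarly for the $c_i'$. The vectors $Au_j,Av_j$ consist of the neighboring dyad at position $j$, the dyad $\pm t_j$, and one signed vertex from each of the pairs $j\pm1$.

In a sporadic block the two sides have equal size, and $A$ is specified on an orthogonal basis of the first side. The listed images are pairwise orthogonal and norms are multiplied by 6. Hence $A$ extends to a symmetric matrix with $A^2=6I$. The entries are checked by substitution, using $x,y=\frac12(d\pm\bar d)$ for a dyad $d=x+y$, and
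\begin{equation}\label{eq:s}
4s_k=\rho_{k+1}+\rho_{k-1}+\pi_{k+1}-\pi_{k-1},\qquad 4s_k'=\rho_{k+1}-\rho_{k-1}+\pi_{k+1}+\pi_{k-1}.
\end{equation}

In Definition \ref{def:exc}(i), $XX^T=12I$ and paired rows are congruent modulo 2, so we obtain a weighing matrix of weight 6. In (ii), every vertex has 0 or 2 neighbors among the four chosen vertices, so the new entries lie in $\{0,\pm1\}$.
\end{proof}

Next we show that a single section determines the whole graph.

\begin{lemma}\label{lem:step}
Let $(n,m)$ be a section in a reduced bipartite ported graph. Then either $m$ is the boundary of a cap, or $m=u+v$ for a level such that $(u-v,t)$ is a section for some tuple $t$ avoiding this level.
\end{lemma}

\begin{proof}
Suppose $m_0$ is a port dyad. Then $n_0,m_1,m_3$ are ordinary and $Am_0=2n_0-m_1-m_3$ has even entries, so $m_1$ and $m_3$ have the same support. Conversely, suppose they have the same support. Then $(Cm)_0$ and $(Cm)_2$ are each twice a signed vertex and are not plain. By Lemma \ref{lem:dyad}(a), both $m_0$ and $m_2$ are port dyads. The same holds for the other positions. So either $m$ is the boundary of a small cap, or the $m_j=u_j+v_j$ are ordinary with disjoint supports.

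In the second case, Lemma \ref{lem:dyad}(a) gives
\[Au_j=n_j+t_j+\theta_j,\qquad Av_j=n_j-t_j+\theta_j',\qquad \theta_j+\theta_j'=-(Cm)_j.\]
Every vertex of the pairs $j\pm1$ is thus adjacent to exactly one of $u_j,v_j$, so consecutive pairs are connected by perfect matchings. With $g=u-v$ we obtain $Ag=2t+C'g$, where $C'$ is a signed 4-cycle. The dyad $t_j$ avoids the pairs $j\pm1$ by Lemma \ref{lem:dyad}(a), and the other two pairs because the graph is bipartite. Taking inner products gives $\Gram(t)=3I-\frac12C'^2$.

Exchanging $u_j$ and $v_j$ switches $C'$ at $j$. So we may assume that either $C'=C$ or all edges of $C'$ are positive. In the first case $\Gram(t)=2I$ and $(g,t)$ is a section. In the second case $\ip{t_j}{t_{j+2}}=-1$ and $A(g_j-g_{j+2})=2(t_j-t_{j+2})$. Lemma \ref{lem:dyad}(c), applied for $j=0,1$, supplies the remaining vertices of a large cap. The other equations of the cap follow from $A^2=6I$.
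\end{proof}

\begin{lemma}\label{lem:tube}
Let $\Gamma$ be a connected reduced bipartite ported graph containing a section. Then either $\Gamma$ is a capped tube, or it has no ports and is a closed tube or has $16$ vertices.
\end{lemma}

\begin{proof}
Starting from a section $(n^0,m^1)$, apply Lemma \ref{lem:step} repeatedly to obtain levels $\Lambda_1,\Lambda_2,\dots$ and sections $(n^\ell,m^{\ell+1})$.

Suppose a cap is reached. Start again from that cap in the opposite direction, so that $n^0$ is its boundary. Assume that the cap and $\Lambda_1,\dots,\Lambda_\ell$ are pairwise disjoint, with union $U$. The span of $U$ is the orthogonal sum of the span of $n^\ell$ and an $A$-invariant subspace $V$, spanned by the earlier sections and the interior of the cap. The tuple $m^{\ell+1}=\frac12(An^\ell-Cn^\ell)$ is orthogonal to $V$ and to $n^\ell$, so it avoids $U$. If it is the boundary of a large cap, the same argument applied to $g$ and $t$ shows that the $c_i,c_i'$ are new vertices, and then so are the ports adjacent to them. Since $\Gamma$ is finite, the process ends at a second cap. The vertices found span an invariant subspace, so $\Gamma$ is a capped tube.

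Suppose no cap is reached. Take $L$ maximal such that $\Lambda_1,\dots,\Lambda_L$ are pairwise disjoint, and let $U$ be their union. Then $L\geqslant2$. The span of $U$ is the orthogonal sum of an invariant subspace and the spans of $m^1$ and $n^L$. As above, the restriction of each $m_j^{L+1}$ to $U$ lies in the span of $m^1$. So if $m_j^{L+1}$ meets $U$, it equals some $\pm m_i^1$. This happens for some $j$. Comparing the entries $\pm1$ of $Am_j^{L+1}=\pm Am_i^1$ shows that $m^{L+1}_{j\pm1}$ meet $U$ too. Hence $m^{L+1}=\gamma m^1$ for a signed permutation matrix $\gamma$. Applying $A$ and projecting onto the span of $m^1$ gives $\gamma C=C\gamma$. Now $U$ spans an invariant subspace, so $\Gamma=Z(L,\gamma)$ if $L\geqslant3$, and $\Gamma$ has 16 vertices if $L=2$.
\end{proof}

We now work outward from a port.

\begin{lemma}\label{lem:port}
A connected reduced bipartite ported graph $\Gamma$ with a port is a block. If two ports have a common neighbor, then $\Gamma=K$.
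\end{lemma}

\begin{proof}
Let $f$ be a port dyad, with $Af=2(c_1+c_2+c_3)$. The vectors $Ac_k-f$ are plain of norm 4 and sum to zero. So each vertex in their supports occurs in exactly two of them, with opposite signs. This gives disjoint dyads $h_1,h_2,h_3$ with
\[Ac_k=f+h_{k+1}-h_{k-1}.\]
Applying $A$ shows that $Ah_k=2(c_{k-1}-c_{k+1})+\tau$, where $\tau$ has norm 4, avoids the $c_i$, and does not depend on $k$.

If some $h_k$ is a port dyad, then $\tau$ is twice a signed vertex, and all three are port dyads by Lemma \ref{lem:dyad}(b). This determines $\Gamma$, which is therefore $K$. In particular, the second assertion holds.

Assume from now on that all $h_k=r_k+r_k'$ are ordinary. By Lemma \ref{lem:dyad}(a), $\tau=\theta_k+\theta_k'$ is a sum of two disjoint dyads, and
\[A\bar h_k=2e_k+\tau_k,\qquad \tau_k=\theta_k-\theta_k',\]
where $e_k$ is a dyad avoiding $\tau$ and the $c_i$. For $j\neq k$ we have $4\ip{e_j}{e_k}=-\ip{\tau_j}{\tau_k}$. By Lemma \ref{lem:tube}, it suffices to find a section or to identify $\Gamma$ as a sporadic block.

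\medskip\noindent{\it Case 1: two of the $\tau_k$ agree up to sign.}
We may assume $\tau_1=\tau_2$. Then $\ip{e_1}{e_2}=-1$ and $A(\bar h_1-\bar h_2)=2(e_1-e_2)$. Lemma \ref{lem:dyad}(c) gives $e_1=w_1-w_2$, $e_2=w_2-w_3$ and a port dyad $z$ with $Az=2(w_1+w_2+w_3)$ and $Aw_2=z-\bar h_1+\bar h_2$. Then
\[n=(f,\ c_3+w_2,\ z,\ c_3-w_2),\qquad m=(c_1+c_2,\ r_1'-r_2',\ w_1+w_3,\ r_1-r_2)\]
is a section.

\medskip
In the remaining cases $\tau$ splits into dyads in three different ways, so it is a sum of four ordinary signed vertices $d_0,\dots,d_3$. Choose the labels and the signs of the $\bar h_k$ so that $\tau_k=2(d_0+d_k)-\tau$. The $\tau_k$ are pairwise orthogonal, and hence so are the $e_k$. Put $\rho_k=Ae_k-2\bar h_k$. Taking inner products shows that the $\rho_k$ are pairwise orthogonal of norm 4, and orthogonal to $f$ and to all $r_j,r_j'$. From $A^2=6I$ we get
\[A\tau=2(h_1+h_2+h_3),\qquad A\tau_k=2\bar h_k-2\rho_k,\qquad A\rho_k=2e_k-2\tau_k,\]
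and therefore
\begin{equation}\label{eq:d}
Ad_0=r_1+r_2+r_3-\tfrac12(\rho_1+\rho_2+\rho_3),\qquad Ad_1=r_1+r_2'+r_3'-\tfrac12(\rho_1-\rho_2-\rho_3).
\end{equation}

\noindent{\it Case 2: some $e_k$, say $e_3$, is a port dyad.}
Then $\rho_3$ is twice a signed vertex. By \eqref{eq:d}, the vectors $\frac12(\rho_1\pm\rho_2)$ are plain, so they are dyads. Then
\[n=(\bar h_1,\ d_0-d_3,\ \bar h_2,\ d_1-d_2),\qquad m=\bigl(e_1,\ -\tfrac12(\rho_1+\rho_2),\ e_2,\ -\tfrac12(\rho_1-\rho_2)\bigr)\]
is a section.

\medskip\noindent{\it Case 3: all $e_k$ are ordinary.}
By Lemma \ref{lem:dyad}(a), each $\rho_k$ is plain. By \eqref{eq:d}, every vertex lies in the support of none or two of them. So $\rho_{k-1}$ and $\rho_{k+1}$ restrict to dyads on their common support $S_k$. These two dyads are orthogonal, so they can be written as $\bar\sigma_k$ and $\sigma_k=s_k+s_k'$. Thus $\rho_k=\sigma_{k-1}+\bar\sigma_{k+1}$.

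The odd entries of both $Ae_k$ and $A\bar e_k$ occur exactly on the support of $\rho_k$. Hence $e_j\neq\pm\bar e_k$ for $j\ne k$, and the $e_k$ are disjoint. We have found the stem of Definition \ref{def:spor}, together with \eqref{eq:stem}.

The vectors $f,c_k,h_k,\tau,\bar h_k,\tau_k,e_k,\rho_k$ span an invariant subspace. Its orthogonal complement in the span of the stem has basis $\bar e_k,\pi_k$. So there is a $3\times3$ matrix $M$ with
\begin{equation}\label{eq:M}
A\bar e_k=\sum_jM_{kj}\pi_j+2y_k,\qquad A\pi_j=2\sum_kM_{kj}\bar e_k+2\omega_j,
\end{equation}
where the $y_k$ and $\omega_j$ avoid the stem. Taking inner products gives
\[\Gram(y)=3I-MM^T,\qquad \Gram(\omega)=6I-2M^TM.\]
Each $y_k$ is plain by Lemma \ref{lem:dyad}(a). By \eqref{eq:s}, each $\frac12(\omega_j\pm\omega_k)$ with $j\neq k$ is plain as well, being the part of some $As_i$ or $As_i'$ outside the stem.

The entries of $A\bar e_k$ on $S_{k-1}\cup S_{k+1}$ are $\pm1$. Up to sign they are $M_{kk}\pm M_{k,k+1}$ and $M_{kk}\pm M_{k,k-1}$. So there are two possibilities for row $k$ of $M$.
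\begin{itemize}
\item It is {\sl straight}: $M_{kk}=\pm1$, the other two entries are 0, and $y_k$ is a dyad.
\item It is {\sl bent}: $M_{kk}=0$, the other two entries are $\pm1$, and $y_k$ is an ordinary signed vertex.
\end{itemize}

\noindent{\it Case 3.1: all rows are straight.}
Choose the signs of the $\bar e_k$ so that $M=I$. Then \eqref{eq:M} gives
\[Ay_k=2\bar e_k-\omega_k,\qquad A\omega_k=2\pi_k-2y_k.\]
Each dyad $\frac12(\omega_j\pm\omega_k)$ has inner product $\pm1$ with another, so it is ordinary. Hence the $\omega_k$ are orthogonal integer vectors of norm 4 that are congruent modulo 2. If $\omega_k=2b_k$ for signed vertices $b_k$, then the $y_k$ are port dyads by Lemma \ref{lem:dyad}(b), and $\Gamma=B_{32}$.

Otherwise the $\omega_k$ have entries $\pm1$ on a common set $D$ of four ordinary vertices. Let $\omega_0$ be a fourth such vector orthogonal to them. The $y_k$ are now ordinary, and Lemma \ref{lem:dyad}(a) gives $A\bar y_k=2t_k\pm\omega_j$ for some $j\in\{0,1,2,3\}\setminus\{k\}$ and a dyad $t_k$ avoiding $D$. For $i\geqslant1$ we have $\ip{A\bar y_k}{\omega_i}=-2\ip{\bar y_k}{y_i}$. So $j=0$ unless $y_k$ shares its support with another $y_i$.

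Suppose the $y_k$ are disjoint, and choose signs so that $A\bar y_k=2t_k+\omega_0$. Then $\ip{t_j}{t_k}=-1$ for $j\neq k$, so $t_1+t_2+t_3=0$. Lemma \ref{lem:dyad}(c) with $\pi=\bar y_1-\bar y_2$ gives $t_k=b_k-b_{k+1}$ and a port dyad $q$ with $Aq=2(b_1+b_2+b_3)$. Thus $\Gamma=B_{40}$.

If the $y_k$ are not disjoint, we may assume $y_2=\bar y_1$ and $A\bar y_3=2t+\omega_0$. The vector $\xi=A\omega_0-2\bar y_3$ has norm 16 and is orthogonal to the stem and to $y_1,y_2,y_3,\bar y_3$. For $d\in D$, the part of $Ad$ outside the stem and the supports of the $y_k$ is $\pm\xi/4$. So $\xi=4z$ for an ordinary signed vertex $z$. It follows that $Az=\omega_0-t$ and $At=2\bar y_3-2z$. Hence $t$ is a port dyad and $\Gamma=B_{36}$.

\medskip\noindent{\it Case 3.2: some row $k$ is bent.}
Put $z=y_k$. A bent row has inner product $\pm1$ with each other row, so $\ip{y_j}z=\pm1$ for all $j$. Choose the signs of the $\bar e_j$ to make these inner products 1. Then $Az=\bar e_1+\bar e_2+\bar e_3$. Applying $A$ shows that the columns of $M$ sum to zero and that $y_1+y_2+y_3=3z$. The nonzero entries of column $k$ lie exactly in the other bent rows, so the number of bent rows is 1 or 3.

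Choosing another vertex as $d_0$ negates two of the $\bar h_j$, hence two of the $\pi_j$ and two columns of $M$. Negating $z$ and all $\bar e_j$ negates $M$. We may therefore negate the columns of $M$ at will.

If all rows are bent, we may take $A\pi_j=2(\bar e_{j+1}-\bar e_{j-1})+2\omega_j$. Every entry of $\Gram(\omega)$ is 2, so the $\omega_j$ are all equal to one dyad $t$. Summing over $j$ and applying $A$ gives $At=\pi_1+\pi_2+\pi_3=2(s_1'+s_2'+s_3')$. Hence $t$ is a port dyad and $\Gamma=B_{28}$.

If only one row is bent, say the third, we may take the rows of $M$ to be $(1,0,0)$, $(0,1,0)$ and $(-1,-1,0)$. Then $y_1=z+z'$ and $y_2=z-z'$ for a signed vertex $z'$. The Gram matrix shows that $\omega_2=-\omega_1$, and that $\omega_1$ and $\omega_3$ are orthogonal of norms 2 and 6. So $a=\frac12(\omega_1+\omega_3)$ and $b=\frac12(\omega_1-\omega_3)$ are dyads with $\ip ab=-1$ and $A\pi_3=2(a-b)$. Lemma \ref{lem:dyad}(c) gives $a=b_1-b_2$, $b=b_2-b_3$ and a port dyad $q$ with $Aq=2(b_1+b_2+b_3)$. Applying $A$ to $A\bar e_1=\pi_1+2z+2z'$ gives $Az'=\bar e_1-\bar e_2-b_1+b_3$. Thus $\Gamma=B_{32}'$.

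In each subcase the vertices found span an invariant subspace, so they are all the vertices of $\Gamma$.
\end{proof}

Lemma \ref{lem:port} also controls the graphs without twins, because a change of basis on four vertices creates twins.

\begin{lemma}\label{lem:switch}
Let $\Gamma$ be a bipartite orthogonal signed graph of degree $6$ with no twins and no section, in which two vertices have four common neighbors. Then $\Gamma$ has at most $32$ vertices or is as in Definition \ref{def:exc}(ii).
\end{lemma}

\begin{proof}
For the two vertices $u,v$, write \eqref{eq:pair} as $Au=s+t+\alpha$ and $Av=s-t+\beta$, where all four terms are dyads. Let $Q$ be the support of $\alpha+\beta$. Since $A(\alpha+\beta)=6(u+v)-2As$ is even, every vertex has an even number of neighbors in $Q$. Suppose $x$ has four. Then $Ax=\rho+e$, where $\rho\equiv\alpha+\beta\pmod2$ and $e$ is a dyad. So $Ae=6x-A\rho$ is even, and the two vertices of $e$ are twins. Hence every vertex has 0 or 2 neighbors in $Q$.

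Replace $Q$ by the orthonormal set $Q'=\{\frac12(\alpha\pm\beta),\frac12(\bar\alpha\pm\bar\beta)\}$. Dyads on $Q$ are dyads on $Q'$ and conversely. We obtain a bipartite ported graph $\Gamma'$ without ports, in which every vertex has 0 or 2 neighbors in $Q'$, and in which $u$ and $v$ are twins.

Let $x,y$ be any twins of $\Gamma'$. Suppose they lie on the side of $Q'$. Then $3(x+y)=As'$ for an integer vector $s'$ on the other side, so $x+y$ has integer entries in the basis of $\Gamma$. Therefore $Q'$ contains both or neither of $x,y$. In either case $x+y$ is a dyad of $\Gamma$ with even image, so $\Gamma$ has twins, a contradiction. Thus $x,y$ lie on the side of $u$. As they are not twins in $\Gamma$, the restrictions of $Ax$ and $Ay$ to $Q'$ are orthogonal dyads with the same support.

Split all the twins of $\Gamma'$. The result $G$ is reduced and has all its ports on one side. Each port has exactly one neighbor in $Q'$, and each ordinary vertex has 0 or 2.

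Let $G_0$ be a component of $G$ with a port. It is a block by Lemma \ref{lem:port}. It is not $K$, since no set of vertices of $K$ contains exactly one neighbor of every port. So its ports have disjoint neighborhoods. A large cap, $B_{28}$ and $B_{36}$ have ports on both sides. Hence $G_0$ is $B_{32}$, $B_{32}'$, $B_{40}$, or a tube with two small caps.

We claim that $Q'\subseteq G_0$. This is clear if $G_0$ has four ports. In $B_{32}'$ and $B_{40}$, the set $Q'$ contains some $c_k$ and some $b_j$. Each of the four ordinary neighbors of $c_k$ needs a second neighbor in $Q'$. None of them is adjacent to $b_j$, and no vertex other than $c_k$ is adjacent to more than two of them. So $G_0$ contains two further vertices of $Q'$, as claimed. Any other component of $G$ would have no ports and would be a component of $\Gamma$. Thus $G=G_0$.

The graphs $B_{32}$, $B_{32}'$ and the tubes with two small caps and $L\leqslant3$ have at most 32 vertices. If $L\geqslant4$, then $Q'$ consists of neighbors of ports and avoids levels 2 and 3. The section between these levels is then a section of $\Gamma$, which is excluded.

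Finally let $G=B_{40}$. By cyclic symmetry assume $c_3\in Q'$. The two further vertices of $Q'$ are each adjacent to two of $r_1,r_1',r_2,r_2'$. For the same reason, each is adjacent to two ordinary neighbors of $b_j$. So one lies in the support of $e_1$ and the other in that of $e_2$, and $j=2$. They must have the same neighbors in $S_1\cup S_2\cup S_3$. Since
\[\tfrac12A(e_k+\bar e_k)=\bar h_k+\sigma_{k-1}+y_k,\qquad \tfrac12A(e_k-\bar e_k)=\bar h_k+\bar\sigma_{k+1}-y_k,\]
they are $\frac12(e_1+\bar e_1)$ and $\frac12(e_2-\bar e_2)$. This is Definition \ref{def:exc}(ii).
\end{proof}

\begin{lemma}\label{lem:small}
A bipartite orthogonal signed graph of degree $6$ with no twins and at most $32$ vertices is as in Definition \ref{def:exc}(i).
\end{lemma}

\begin{proof}
Let it be the bipartite graph of a weighing matrix $W$ of order $\nu\leqslant16$. The elementary divisors of $W$ divide 6 and have product $6^{\nu/2}$. So the rows generate a self-dual ternary code (cf.~\cite{HM}), and $4\mid\nu$. Let $\Lambda$ be the lattice generated by the rows of $W$ and $3\Z^\nu$, with inner product $\frac13x\cdot y$. It is unimodular. It contains an orthogonal frame of vectors of norm 2, namely the rows, and an orthogonal frame of vectors of norm 3, namely three times the unit vectors. The matrix of inner products between the two frames is $W$.

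A vector $x\in\Lambda$ of norm 1 has three entries $\pm1$ and satisfies $Wx\equiv0\pmod 3$. Then $Wx=3d$ for a dyad $d$, and $W^Td=2x$ gives twins. So Theorem \ref{thm:Kn} applies.

In the standard orthonormal coordinates $f_i$ of either lattice, the vectors of norm 2 are the roots $\pm f_i\pm f_j$ of $D_{12}$ or of $D_8\oplus D_8$. Up to sign, an orthogonal frame of roots consists of the vectors $f_i\pm f_j$, with $\{i,j\}$ running over a perfect matching of the coordinates. Let the columns of $X$ be the coordinate vectors of the second frame, multiplied by 2. Then $XX^T=12I$, and $W$ arises from $X$ and this matching as in Definition \ref{def:exc}(i).

In $D_{12}^+$ the vectors of norm 3 have all entries $\pm\frac12$, so $X$ is a Hadamard matrix. In $(D_8\oplus D_8)^+$, each column of $X$ has entries $\pm1$ throughout one half and a single nonzero entry $\pm2$ in the other. Suppose $a$ columns have their entries $\pm1$ in the first half. Summing the norms of the first eight rows gives $96=8a+4(16-a)$, so $a=8$. Every row then has exactly one entry $\pm2$. After a signed permutation of the columns, $X=\left[\begin{smallmatrix}2I&H\\H'&2I\end{smallmatrix}\right]$. Orthogonality of the rows shows that $H$ is a Hadamard matrix and $H'=-H^T$.
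\end{proof}

It remains to treat the non-bipartite graphs.

\begin{lemma}\label{lem:fold}
\begin{enumerate}
\item[(a)] The quotient of a bipartite closed tube of length $L\geqslant5$ by a fold is a closed tube or $T_L^+\square K_2$.
\item[(b)] A connected reduced ported graph with a port is bipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two facts about a fold $\iota$ of a tube that permutes its levels and their pairs.

First, $\iota$ does not exchange the two halves of a section. Suppose $\iota n=\delta m$ for a signed permutation matrix $\delta$. Then $\iota m=\delta^{-1}n$, and \eqref{eq:sec} gives $\delta=\delta^{-1}$ and $\delta C\delta=-C$. Since $\iota$ exchanges the sides, $\delta$ preserves the parity of positions. It fixes no position, because every vertex of $n_j$ is adjacent to every vertex of $m_j$. So $\delta$ is a symmetric signed half-turn. Then $\delta C\delta=-C$ forces $C_{01}C_{23}=C_{12}C_{30}$, which is false.

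Second, if $\iota$ maps a level to itself, then $\iota u=\delta u$ and $\iota v=\delta v$ for a signed permutation matrix $\delta$ commuting with $C$. Indeed, $\iota$ acts on the positions as an involution that changes parity, so it exchanges each position $j$ with an adjacent position $k$. By \eqref{eq:level}, $u_jv_k$ and $v_ju_k$ are edges of the same sign. As $\iota$ maps no vertex to a neighbor, $\iota u_j=\pm u_k$ and $\iota v_j=\pm v_k$. The two signs agree because $\iota$ commutes with $A$. In particular $\iota m=\delta m$ and $\iota n=\delta n$, so $\iota$ does not reverse the direction of the tube at this level.

Together these facts show that $\iota$ cannot act on the sequence of levels as a reflection.

(a) For $L\geqslant5$, the pairs $\{u_j^\ell,v_j^\ell\}$ are the only pairs of vertices with four common neighbors. Two pairs are consecutive in a level exactly when the edges between them form a perfect matching. So $\iota$ permutes the pairs and the levels, and it acts on the cycle of levels as a half-turn or as the identity.

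A half-turn gives a closed tube of length $L/2$. In the other case, \eqref{eq:sec} shows that the same $\delta$ acts on all levels and that it commutes with $\gamma$. The fixed space of $\delta$ has a basis of two vectors, each supported on two adjacent positions. With suitable order and signs, $C$ acts on this basis as $\left[\begin{smallmatrix}-1&1\\1&1\end{smallmatrix}\right]$. The matrix $\gamma$ acts as a signed permutation commuting with this one, hence as $\pm I$, and the sign is removed by exchanging $u$ and $v$ in level $L$. So the quotient has two pairs in each level and satisfies \eqref{eq:sec} with this $2\times2$ matrix in place of $C$. These are the equations of $T_L^+\square K_2$, after renaming $(u,v)$ as $(-v,-u)$ in the second copy of $T_L^+$.

(b) Otherwise the double is a block with a fold $\iota$, by Lemma \ref{lem:port}. It has equally many ports on the two sides. It is not $B_{28}$ or $B_{36}$, since the quotient would then have a single port, contrary to Lemma \ref{lem:dyad}(d). So it is a capped tube, with either two large caps or two small caps whose ports lie on opposite sides. In the latter case $L\geqslant1$.

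Suppose the caps are large. Two ports are at distance 3 exactly when they lie in the same cap, and a cap consists of the vertices within distance 2 of its ports. So $\iota$ permutes the caps. It cannot preserve a cap: the vertices $u_j,v_j$ of a large cap induce an 8-cycle, and an involution of an 8-cycle that exchanges its sides fixes an edge. Thus $\iota$ exchanges the caps.

Suppose the caps are small and $L\geqslant2$. The ports $p,p'$ of a cap are the ports on one side. Its vertices $c,w$ are the only neighbor of $p$ and neighbor of $p'$ having four common neighbors. Again $\iota$ exchanges the caps.

In both situations the levels are determined by their distance from a cap, and the pairs by their neighbors in the adjacent levels or caps. So $\iota$ reflects the tube, which is impossible.

Finally suppose the caps are small and $L=1$. For a port $p$, the neighbors of $p$ and $\iota p$ induce a hexagon. Switch so that all edges at $p$ and $\iota p$ are positive. Then $\iota$ preserves the signs on the hexagon. The row of $A$ at each vertex of the hexagon is orthogonal to the rows at these two ports, so the signs alternate around the hexagon. Since $\iota$ exchanges the sides and fixes no edge, it is the antipodal map. But antipodal edges have opposite signs, a contradiction.
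\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
The converse follows from Lemma \ref{lem:converse}, because joining, taking quotients and forming $T_L^+\square K_2$ all give $A^2=6I$. Part 1 follows from Lemmas \ref{lem:split}, \ref{lem:fold}(b) and \ref{lem:port}.

Suppose $\Gamma$ has no twins. Two vertices have an even number of common neighbors, hence 0, 2 or 4. If 4 never occurs, Theorem \ref{thm:GS} gives (2.4). Otherwise let $\widetilde\Gamma$ be $\Gamma$ if $\Gamma$ is bipartite, and its double if not. Then $\widetilde\Gamma$ has no twins and has two vertices with four common neighbors. If it has at most 32 vertices or has no section, Lemmas \ref{lem:switch} and \ref{lem:small} give (2.3). In the remaining case it is a closed tube of length at least 5 by Lemma \ref{lem:tube}, and Lemma \ref{lem:fold}(a) gives (2.1) or (2.2).
\end{proof}

\begin{remark}
As a check, which is not used in any proof, we counted by hand the weighing matrices of weight 6 and orders 12, 16 and 20 produced by Theorem \ref{thm:tech}, including direct sums. We obtained 8, 30 and 49 equivalence classes. These are the numbers found by computer in \cite{HM,Data}.
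\end{remark}

\section{Counting, and some thoughts on $k>6$}\label{sec:more}

Let $a_k(N)$ be the number of orthogonal signed graphs of degree $k$ on at most $N$ vertices, up to switching equivalence. The classifications in \cite{MS,LMT} give $a_k(N)=O(N)$ for $k\leqslant5$. This changes abruptly in degree 6.

\begin{corollary}\label{cor:count}
We have $\log a_6(N)=\frac18N\log N+O(N)$. For every $k\geqslant6$, $\log a_k(N)\geqslant 2^{3-k}N\log N-O_k(N)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:tech}, only $O(N)$ of the graphs of degree 6 have no twins. Every block has at least 8 vertices and at most 4 ports, and there are boundedly many blocks of each order. Consider a connected join of $b\leqslant N/8$ blocks. The blocks, together with a spanning tree of joined pairs of ports, can be chosen in $2^{O(N)}$ ways. At most $2b+2$ ports remain, and they can be paired in at most $(2b+2)^{b+1}$ ways. This proves the upper bound.

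For the lower bound let $b=\lfloor N/8\rfloor$, and join $b$ copies of $K$ along the edges of a connected loopless 4-regular multigraph on $b$ vertices. The result is bipartite, and splitting the twins on one of its two sides recovers the multigraph. So at most two such multigraphs give the same signed graph.

To count the multigraphs, take a fixed $b$-cycle and add the edges $\{i,\varphi(i)\}$ for a permutation $\varphi$ without fixed points. There are at least $b!/3$ choices of $\varphi$. Each isomorphism class arises at most $b\cdot4^b\cdot2^b$ times, since it suffices to specify a rooted directed Hamilton cycle and an orientation of the other edges. This proves the lower bound for $k=6$.

Finally, $\Gamma$ is an induced subgraph of $\Gamma\square K_2$, so $a_{k+1}(2N)\geqslant4^{-N}a_k(N)$. The last claim follows by induction on $k$.
\end{proof}

So for $k\geqslant6$ no classification can consist of finitely many families with finitely many integer parameters bounded by the order. Some gluing operation is needed. In degree 6 a single operation suffices, and it produces everything outside six families and a finite set. We do not know whether a comparable statement holds in degree 7.

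\section*{Statement of AI usage}
This paper was written by an AI system. No computer calculations were carried out for it. The only computer-assisted result on which the proofs depend is Theorem \ref{thm:GS}.

\end{document}
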